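\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\omin}[1]{\mathop{#1\mbox{-}\mathrm{min}}}
\newcommand{\omax}[1]{\mathop{#1\mbox{-}\mathrm{max}}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{A short proof of the uniform Orlicz estimates\\ for order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi_1,\dots,\xi_n$ be independent copies of a random variable whose
modulus has a log-concave tail. Gordon, Litvak, Sch\"utt and Werner estimated
the expected $k$-th smallest and $k$-th largest of
$|x_1\xi_1|,\dots,|x_n\xi_n|$ by Orlicz norms, uniformly in $n$ and in the
scalars $x_i$. We give a short, self-contained proof of both their theorems.
For the $k$-th minimum, the lower bound is Markov's inequality, and the upper
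bound is the lack of memory of the exponential distribution. The constants in
this case become independent of the distribution, and the factor $\ln(k+1)$ is
identified as a harmonic number.
\end{abstract}

\section{Introduction}

In this note we simplify the proof of the uniform estimates for order
statistics found by Gordon, Litvak, Sch\"utt and Werner \cite{GLSW4}. We write
$\omin{k}_{i\le n}a_i$ and $\omax{k}_{i\le n}a_i$ for the $k$-th term of the
non-decreasing and of the non-increasing rearrangement of $a_1,\dots,a_n$. The
quantities to be estimated are
$$
 \E\omin{k}_{1\le i\le n}|x_i\xi_i| \qquad\mbox{and}\qquad
 \E\omax{k}_{1\le i\le n}|x_i\xi_i| ,
$$
where the $x_i$ are scalars and the $\xi_i$ are independent and identically
distributed (i.i.d.). See \cite{DN} for the classical theory and \cite{LT1}
for an application to nonlinear approximation.

The maximum was treated in \cite{GLSW1}, and the $k$-th minimum of Gaussian and
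similar variables in \cite{GLSW2,GLSW3}. The main result of \cite{GLSW4} covers
every distribution for which $N(t)=-\ln\PP(|\xi_1|>t)$ is finite, strictly
increasing and convex, with $N(0)=0$. It states that for $k\le n/2$ and
$0<x_1\le\dots\le x_n$
\begin{equation}\label{old}
 \Big(1-\tfrac1{\sqrt{2\pi}}\Big)\,T\ \le\ \E\omin{k}_{1\le i\le n}|x_i\xi_i|
 \ \le\ 16e^2\,C_N\ln(k+1)\,T,
\end{equation}
where
$$
 T=\max_{1\le j\le k}\big\|(1/x_i)_{i=j}^n\big\|^{-1}_{\frac{2e}{k-j+1}N},
 \qquad C_N=\max\{N(1),1/N(1)\}.
$$
A companion theorem deals with the $k$-th maximum. Later work gave estimates
in terms of quantiles, with no logarithmic loss: Litvak and Tikhomirov
\cite{LT2} for the median of an order statistic of independent variables, and
Lata{\l}a and Strzelecka \cite{LS} for log-concave vectors.

The hard half of (\ref{old}) is the upper bound. In \cite{GLSW4} the indices
are divided into $k$ blocks, balanced in the Orlicz norm by a greedy
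construction with three cases. High moments of the minimum over each block are
then estimated. A linear version of this partition is used in
\cite{GLSW3,LT1}. The lower bounds of \cite{GLSW4} rest on estimates for
elementary symmetric polynomials, and the theorem on the $k$-th maximum also
uses the result of \cite{GLSW1} and duality of Orlicz functions.

None of this is needed below. We dominate each $|x_i\xi_i|$, after scaling, by
one plus an exponential waiting time. The definition of $T$ says that the total
rate of these times is at least $k-j$ once any $j$ of them have expired. The
$k$-th one therefore expires after a mean time of at most
$$
 h_k:=\frac1k+\frac1{k-1}+\dots+1 .
$$
For the lower bounds we count the coordinates on one side of a fixed level.

The tools are classical. The decomposition of exponential order statistics
into successive waiting times goes back to R\'enyi \cite{R} for equal rates and
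to Nevzorov \cite{Ne} for unequal rates. The one-step form that we use is in
P\u{a}lt\u{a}nea \cite{P}; see \cite[Lemma~2]{Y}. Comparison with the
exponential law through the function $N$ is standard in reliability theory
\cite{BP}, and is combined with R\'enyi's representation for i.i.d.\ samples in
\cite{BT}. Our contribution is the observation that these tools replace the
partition argument; we have not found this in the literature. Other borrowed
steps are credited where they occur. No result from the cited papers is used
without proof. Numbered references to \cite{GLSW4,LS,LT1,Y} follow the arXiv
versions.

\section{Preliminaries. Orlicz functions}

Let $H:[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded, with
$H(0)=H(0+)=0$. For a non-zero vector $y$ put
$$
 \|y\|_H=\inf\Big\{\rho>0\ :\ \sum_i H(|y_i|/\rho)\le1\Big\}\in(0,\infty).
$$
If $H$ is convex, it is called an Orlicz function and $\|\cdot\|_H$ is its
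Orlicz norm. Directly from the definition,
\begin{align}
 \sum_i H(t|y_i|)&\le1 &&\mbox{if }\ 0<t<\|y\|_H^{-1},\label{below}\\
 \sum_i H(t|y_i|)&=1 &&\mbox{if }\ t=\|y\|_H^{-1}
 \ \mbox{ and $H$ is continuous.}\label{equal}
\end{align}

Throughout, $\xi$ is a random variable and
$$
 F(t)=\PP(|\xi|>t),\qquad N(t)=-\ln F(t),\qquad t\ge0 .
$$
As in \cite{GLSW4}, we always assume that $F$ is strictly decreasing and
$F(0)=1$. Since $F$ is right continuous and tends to $0$, the function $N$ has
the properties required of $H$ above.

Suppose in addition that $N$ is convex. Then
\begin{equation}\label{star}
 N(st)\ge sN(t)\qquad\mbox{for all } s\ge1,\ t\ge0 .
\end{equation}
Moreover, $N$ is a continuous increasing bijection of $[0,\infty)$, so that
\begin{equation}\label{expo}
 \PP\big(N(|\xi|)>u\big)=F\big(N^{-1}(u)\big)=e^{-u},\qquad u\ge0 .
\end{equation}
By (\ref{star}), $F(s)\le F(1)^s$ for $s\ge1$, and hence $\E|\xi|<\infty$. Thus
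$$
 M(s)=\E\,(s|\xi|-1)_+=\int_0^s\int_{1/t\le|\xi|}|\xi|\,d\PP\,dt
$$
is a continuous Orlicz function. Here $u_+=\max\{u,0\}$.

\section{The main results}

The first theorem contains Theorem~1 of \cite{GLSW4}.

\begin{theo}\label{thmin}
Let $1\le k\le n$ and $0<x_1\le\dots\le x_n$. Let $\xi_1,\dots,\xi_n$ be
independent copies of $\xi$, and assume that $N$ is convex. Put
$$
 N_j=\frac{2e}{k-j+1}\,N,\qquad
 T=\max_{1\le j\le k}\big\|(1/x_i)_{i=j}^n\big\|_{N_j}^{-1}.
$$
Then
$$
 \Big(1-\frac1{2e}\Big)\,T\ \le\ \E\omin{k}_{1\le i\le n}|x_i\xi_i|
 \ \le\ 2e\,(1+h_k)\,T\ \le\ 8e\ln(k+1)\,T .
$$
The first inequality holds without the convexity of $N$ and without
independence.
\end{theo}

\noindent
{\bf Remark.} Both constants are better than those in (\ref{old}), since
$2e>\sqrt{2\pi}$ and $C_N\ge1$. The factor $1+h_k$ cannot be replaced by
anything smaller than $h_k$. Indeed, as in \cite[Section~4]{LT1}, take
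$N(t)=t$ and $x_1=\dots=x_k=1$, and let the other $x_i$ tend to infinity. Then
$2eT\to1$, while the expectation tends to $\E\max_{i\le k}|\xi_i|=h_k$.

\medskip

The second theorem contains Theorem~2 of \cite{GLSW4}, which is the estimate
below with an unspecified absolute constant in place of $12e$.

\begin{theo}\label{thmax}
Let $\xi_1,\dots,\xi_n$ be independent copies of $\xi$, and assume that $N$ is
convex. Let $k>1$, $k_0=\lfloor 4(k-1)/F(1)\rfloor$ and $k+k_0\le n$. For
$x_1\ge\dots\ge x_n>0$ put
$$
 A=\max_{0\le\ell\le k_0-1}
 \big\|(1/x_i)_{i=1}^{k+\ell}\big\|^{-1}_{\frac{2e}{\ell+1}N},
 \qquad B=\|(x_{k+k_0},\dots,x_n)\|_M ,
$$
and let $\Lambda=1+\ln(8(k-1))/N(1)$. Then
$$
 \frac14\Big(A+\frac B\Lambda\Big)\ \le\ \E\omax{k}_{1\le i\le n}|x_i\xi_i|
 \ \le\ 12e\,\big(C_N\ln(k+1)\,A+B\big).
$$
\end{theo}

\section{$k$-min}

Each half of Theorem~\ref{thmin} needs one lemma. In the first, the idea of
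discarding $j-1$ coordinates comes from \cite{GLSW4}, and a similar use of
Markov's inequality appears in \cite[Section~4]{LT1}.

\begin{lem}\label{count}
Let $X_1,\dots,X_n$ be arbitrary random variables and $1\le j\le k\le n$. For
every $t$,
$$
 \PP\Big(\omin{k}_{1\le i\le n}X_i\le t\Big)
 \le\frac1{k-j+1}\sum_{i=j}^n\PP(X_i\le t).
$$
\end{lem}

\begin{proof}
If at least $k$ indices satisfy $X_i\le t$, then at least $k-j+1$ of them lie
in $\{j,\dots,n\}$. Apply Markov's inequality to
$\sum_{i\ge j}\mathbf 1_{\{X_i\le t\}}$.
\end{proof}

\begin{lem}\label{clocks}
Let $1\le k\le n$, and let $Y_1,\dots,Y_n$ be independent with
$\PP(Y_i>t)=e^{-a_it}$ for $t\ge0$, where $a_i>0$. Assume that
\begin{equation}\label{rates}
 \sum_{i\notin J}a_i\ge k-|J|\qquad
 \mbox{for every $J\subset\{1,\dots,n\}$ with $|J|<k$.}
\end{equation}
Then $\E\omin{k}_{i\le n}Y_i\le h_k$.
\end{lem}

\begin{proof}
We use induction on $k$. The minimum of the $Y_i$ is exponential with rate
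$b=\sum_ia_i\ge k$, so its mean is at most $1/k$. This settles the case $k=1$.

Let $k\ge2$, and let $I$ be the almost surely unique index at which the minimum
is attained. For every $r$ and all $s_i\ge0$,
\begin{align*}
 \PP\big(I=r,\ Y_i-Y_r>s_i\ \mbox{ for all } i\ne r\big)
 &=\int_0^\infty a_re^{-a_rt}\prod_{i\ne r}e^{-a_i(t+s_i)}\,dt\\
 &=\frac{a_r}{b}\prod_{i\ne r}e^{-a_is_i}.
\end{align*}
So, given $I=r$, the variables $Y_i-Y_r$, $i\ne r$, are independent and
exponential with rates $a_i$. These rates satisfy (\ref{rates}) with $k-1$ in
place of $k$, as one sees by adding $r$ to $J$. On the event $\{I=r\}$,
$$
 \omin{k}_{1\le i\le n}Y_i=\min_{1\le i\le n}Y_i
 +\omin{(k-1)}_{i\ne r}\,(Y_i-Y_r).
$$
By the induction hypothesis the last term has conditional mean at most
$h_{k-1}$. Hence $\E\omin{k}_{i\le n}Y_i\le1/k+h_{k-1}=h_k$.
\end{proof}

When $a_1\ge\dots\ge a_n$, the worst set $J$ of each size is an initial
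segment. In that case (\ref{rates}) reads
\begin{equation}\label{tails}
 \sum_{i=j}^na_i\ge k-j+1,\qquad j=1,\dots,k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmin}]
Write $X_i=|x_i\xi_i|$.

\smallskip\noindent
{\it Lower bound.} Let $j$ attain the maximum defining $T$, and let $0<t<T$.
We have $\PP(X_i\le t)=1-e^{-N(t/x_i)}\le N(t/x_i)$. By Lemma~\ref{count} and
(\ref{below}),
$$
 \PP\Big(\omin{k}_{1\le i\le n}X_i\le t\Big)
 \le\frac1{2e}\sum_{i=j}^nN_j(t/x_i)\le\frac1{2e}.
$$
The expectation is therefore at least $(1-\frac1{2e})\,t$. Let $t\to T$.

\smallskip\noindent
{\it Upper bound.} Put
$$
 \tau=2eT,\qquad a_i=N(\tau/x_i),\qquad Y_i=N(|\xi_i|)/a_i .
$$
By (\ref{expo}), the $Y_i$ are independent and exponential with rates
$a_1\ge\dots\ge a_n>0$. These rates satisfy (\ref{tails}): by (\ref{star}),
(\ref{equal}) and the definition of $T$, for every $j\le k$,
$$
 \sum_{i=j}^na_i\ge2e\sum_{i=j}^nN(T/x_i)
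 =(k-j+1)\sum_{i=j}^nN_j(T/x_i)\ge k-j+1 .
$$
If $X_i=s\tau$ with $s\ge1$, then (\ref{star}) gives
$N(|\xi_i|)=N(s\tau/x_i)\ge sa_i$, that is, $s\le Y_i$. So in all cases
$$
 X_i\le\tau\,(1+Y_i).
$$
The $k$-th minimum is non-decreasing in each coordinate, and
Lemma~\ref{clocks} yields
$$
 \E\omin{k}_{1\le i\le n}X_i
 \le\tau\Big(1+\E\omin{k}_{1\le i\le n}Y_i\Big)\le2e\,(1+h_k)\,T .
$$
Finally, $1+h_k\le2h_k\le4\ln(k+1)$, because $1/j\le2\ln(1+1/j)$.
\end{proof}

\section{$k$-max}

In this section the notation and assumptions are those of Theorem~\ref{thmax},
and
$$
 X_i=|x_i\xi_i|,\qquad W=\omax{k}_{1\le i\le n}X_i .
$$
As in \cite{GLSW4}, we treat the first $k+k_0-1$ coordinates by
Theorem~\ref{thmin} and the others through $M$. The next lemma replaces
Lemmas~14 and~15 of that paper. We keep their comparison of $M$ with $F$.
Chebyshev's inequality, used for such counts also in \cite{LT2}, takes the
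place of the symmetric polynomials. Working at the level $2\,\E W$ avoids a
division into cases.

\begin{lem}\label{tail}
$B\le2\Lambda\,\E W$.
\end{lem}

\begin{proof}
Let $t=2\,\E W\in(0,\infty)$, and let $S$ be the number of indices with
$X_i>t$. Its mean is $\mu=\sum_{i\le n}F(t/x_i)$, and its variance is at most
$\mu$. By Markov's inequality, $\PP(S\le k-1)=\PP(W\le t)\ge1/2$. If we had
$\mu\ge4(k-1)$, Chebyshev's inequality would give
$$
 \PP(S\le k-1)\le\PP\big(|S-\mu|\ge\tfrac34\mu\big)\le\frac{16}{9\mu}\le\frac49 .
$$
Hence $\mu<4(k-1)$.

Fix $i\ge k+k_0$. Since $x_1\ge\dots\ge x_i$,
$$
 i\,F(t/x_i)\le\mu<4(k-1)<(k_0+1)F(1)\le i\,F(1),
$$
and so $t/x_i>1$. By (\ref{star}), for $s\ge1$,
$$
 F(st/x_i)\le F(t/x_i)^s\le F(t/x_i)\,e^{-(s-1)N(1)} .
$$
We have $e^{(\Lambda-1)N(1)}=8(k-1)$ and $\Lambda N(1)\ge\ln8>1$. Therefore
\begin{align*}
 M\Big(\frac{x_i}{\Lambda t}\Big)
 &=\frac1\Lambda\,\E\Big(\frac{X_i}t-\Lambda\Big)_+
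 =\frac1\Lambda\int_\Lambda^\infty F(st/x_i)\,ds\\
 &\le F(t/x_i)\,\frac{e^{-(\Lambda-1)N(1)}}{\Lambda N(1)}
 \le\frac{F(t/x_i)}{8(k-1)} .
\end{align*}
The sum over $i\ge k+k_0$ is at most $\mu/(8(k-1))<1$, whence $B\le\Lambda t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmax}]
Let $m=k+k_0-1$ and
$$
 Z=\omax{k}_{1\le i\le m}X_i=\omin{k_0}_{1\le i\le m}X_i .
$$
Apply Theorem~\ref{thmin} to $x_m\le\dots\le x_1$, with $k_0$ in place of $k$.
The substitution $\ell=k_0-j$ shows that the corresponding $T$ equals $A$. Thus
\begin{equation}\label{head}
 \tfrac12A\le\E Z\le2e\,(1+h_{k_0})\,A .
\end{equation}
Since $Z\le W$, we get $A\le2\,\E W$. Together with Lemma~\ref{tail} this gives
$A+B/\Lambda\le4\,\E W$, which is the lower bound.

At most $k-1$ of $X_1,\dots,X_m$ exceed $Z$. So either $W=Z$, or $W\le X_i$ for
some $i>m$. In both cases
$$
 W\le Z+\max_{i>m}X_i\le Z+B+\sum_{i>m}(X_i-B)_+ .
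$$
(The last step is the usual truncation bound; compare
\cite[Proposition~1]{LS}.) By (\ref{equal}),
$$
 \sum_{i>m}\E(X_i-B)_+=B\sum_{i>m}M(x_i/B)=B .
$$
With (\ref{head}) we obtain $\E W\le2e\,(1+h_{k_0})A+2B$. It remains to note
that $C_N\ge1$ and $\ln(k+1)\ge1$, so that
$$
 1+h_{k_0}\le2+\ln k_0\le2+\ln4+\ln(k-1)+N(1)\le6\,C_N\ln(k+1).\qedhere
$$
\end{proof}

\section{The Gaussian case}

Let $\xi$ be a standard Gaussian variable, and put $\beta=\sqrt{2/\pi}$. Then
$$
 \frac1{N'(t)}=e^{t^2/2}\int_t^\infty e^{-s^2/2}\,ds
 =\int_0^\infty e^{-tu-u^2/2}\,du
$$
decreases in $t$. Hence $N$ is convex, and both theorems apply. Also
$N(t)\ge N'(0)\,t=\beta t$, and $\PP(|\xi|\le t)\le\beta t$ because the density
of $|\xi|$ is at most $\beta$. With these two facts, Lemmas~\ref{count} and
\ref{clocks} give the Gaussian estimate of \cite{GLSW2,GLSW3} directly.

\begin{cor}
Let $g_1,\dots,g_n$ be independent standard Gaussian variables, $1\le k\le n$
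and $0<x_1\le\dots\le x_n$. Put
$$
 R=\max_{1\le j\le k}\frac{k-j+1}{\sum_{i=j}^n1/x_i}.
$$
Then
$$
 \frac12\sqrt{\frac\pi2}\;R\ \le\ \E\omin{k}_{1\le i\le n}|x_ig_i|
 \ \le\ \sqrt{\frac\pi2}\;h_k\,R .
$$
\end{cor}

\begin{proof}
By Lemma~\ref{count}, the $k$-th minimum exceeds $t$ with probability at least
$1-\beta t/R$. Integration over $[0,R/\beta]$ gives the lower bound. The rates
$a_i=R/x_i$ are non-increasing and satisfy (\ref{tails}). The variables
$Y_i=N(|g_i|)/a_i$ are independent and exponential with these rates, and
$|x_ig_i|\le(R/\beta)\,Y_i$. Lemma~\ref{clocks} gives the upper bound.
\end{proof}

\end{document}
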